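\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{a4wide,amssymb,amsmath,mathrsfs}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\dd}{\mathrm d}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\one}{\mathbf 1}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cW}{\mathcal W}
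\newcommand{\cX}{\mathcal X}
\newcommand{\cP}{\mathscr P}
\newcommand{\up}{\overline\partial}
\newcommand{\low}{\underline\partial}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Super Ricci flows with arbitrary singular sets]{Super Ricci flows for weighted graphs\\ with arbitrary singular sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Erbar and Kopfer characterized super Ricci flows of finite weighted graphs by a Bochner inequality, a gradient estimate, a transport estimate, and dynamic convexity of the entropy. They assume finitely many singular times, Lipschitz dependence in between, and two growth conditions on the exploding rates. We show that the growth conditions can be deleted from their theorem. With time derivatives read as Dini derivatives, we prove the equivalence for measurable families with an arbitrary set of singular times, without bounds on the number of vertices or on their weights, whenever the heat flow is well posed. For a large class of continuous families we give a necessary and sufficient condition for well-posedness. In this class, the only obstruction to passing from the almost everywhere Bochner inequality to the gradient estimate is a failure of lumpability when vertices are spawned, and we show by example that it can occur.
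\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The aim of this article is to determine what must be assumed about the singularities of a time-dependent weighted graph for the standard descriptions of a super Ricci flow to agree. A second aim is to find out which singularities such a flow can have. We begin with some background.

A family of Riemannian metrics is a super Ricci flow if $\partial_tg_t\ge-2\,\mathrm{Ric}_{g_t}$. McCann and Topping \cite{MT} expressed this as contraction of the Kantorovich distance under the dual heat flow, and Sturm \cite{St} as dynamic convexity of the entropy. For metric measure spaces with log-Lipschitz time dependence and uniform curvature-dimension bounds, Kopfer and Sturm \cite{KS} showed that both properties are equivalent to a Bochner inequality and to a gradient estimate. Erbar and Kopfer \cite{EK} obtained the analogous equivalence for finite weighted graphs. Their result also covers singular times, at which vertices collapse or are spawned.

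\subsection{The theorem of Erbar and Kopfer}\label{sec:EK}

A \emph{Markov triple} $(\cX,Q,\pi)$ consists of a finite set, irreducible transition rates, and a probability measure for which the edge weights $w(x,y)=\pi(x)Q(x,y)$ are symmetric. Let $\cP(\cX)$ be the set of probability measures on $\cX$ and $\cP_*(\cX)$ the set of strictly positive ones. A Markov triple carries a Laplacian $\Delta$, an entropy $\cH$, a transport distance $\cW$ on $\cP(\cX)$, and forms $\Gamma(\mu,\psi)$ and $\Gamma_2(\mu,\psi)$. These are recalled in Section~\ref{sec:prelim}.

The \emph{singular time-dependent Markov triples} of \cite[Def.~3.1]{EK} have finitely many singular times $t_i$. Between them the graph is fixed, $\pi_t$ is Lipschitz and bounded below, and $Q_t$ is locally log-Lipschitz. The rates have one-sided limits in $[0,\infty]$ at each $t_i$, and those tending to $\infty$ are not integrable. The triple at time $t_i$ arises from either side by contracting the exploding edges and adding up weights. With $P_{t,s}$ the heat propagator and $\hat P_{t,s}$ its dual, consider the inequalities
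\begin{align}
\Gamma_{2,t}(\mu,\psi)&\ge\tfrac12\partial_t\Gamma_t(\mu,\psi)\;,\label{eq:B}\\
\Gamma_t(\mu,P_{t,s}\psi)&\le\Gamma_s(\hat P_{t,s}\mu,\psi)\;,\label{eq:G}\\
\cW_s(\hat P_{t,s}\mu,\hat P_{t,s}\nu)&\le\cW_t(\mu,\nu)\;,\label{eq:T}\\
\partial_a\cH_t(\mu^a)\big|_{a=1}-\partial_a\cH_t(\mu^a)\big|_{a=0}&\ge-\tfrac12\partial_t\cW_t^2(\mu^0,\mu^1)\;.\label{eq:C}
\end{align}
Here \eqref{eq:G} and \eqref{eq:T} are required for all $s\le t$, and \eqref{eq:B} and \eqref{eq:C} for a.e.~$t$. In \eqref{eq:C}, $(\mu^a)_{a\in[0,1]}$ is any $\cW_t$-geodesic, and the derivatives are one-sided Dini derivatives, the one in $t$ being the lower left one. The main theorem of \cite{EK} (Theorems~1.2 and~4.1 there) says that the four properties are equivalent, provided that
\begin{equation}\label{eq:growth}
Q_{\max}(t)\exp\Big(-2\int^tQ_{\min}(r)\,\dd r\Big)\to0\ \text{ as }t\uparrow t_i\;,\qquad (t-t_i)^2Q_{\max}(t)\to0\ \text{ as }t\downarrow t_i\;.
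\end{equation}
Here $Q_{\max}$ and $Q_{\min}$ are the largest and smallest exploding rates in a collapsing, respectively spawned, group of vertices. These conditions are restrictive. The first one already fails for the extremal shrinking two-point space, see Example~\ref{ex:two}.

\subsection{Main results}

To compare vertices at different times, we take each $\cX_t$, $t\in[0,T]$, to be a finite partition of a fixed set $V$, which may be infinite. Functions on $\cX_t$ then form a subspace $\cF_t$ of $\ell^\infty(V)$, whose norm we denote by $\norm\cdot$. Put $O_\psi=\{t:\psi\in\cF_t\}$. If $\mu$ is a measure on $V$ or on a refinement of $\cX_t$, we write $[\mu]_t$ for its image on $\cX_t$ and call $\mu$ a \emph{lift} of $[\mu]_t$. The Dirichlet energy is $\cE_t(\psi)=\Gamma_t(\pi_t,\psi)$ for $\psi\in\cF_t$, and $\cE_t(\psi)=\infty$ otherwise.

\begin{definition}\label{def:triple}
A family $(\cX_t,Q_t,\pi_t)_{t\in[0,T]}$ of Markov triples is a \emph{time-dependent Markov triple} if, for each $\psi\in\ell^\infty(V)$, the set $O_\psi$ is open in $[0,T]$ and $t\mapsto\Delta_t\psi$ is measurable and locally bounded on $O_\psi$.

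The family is \emph{tame} if $V$ is finite, $\pi_t=[m_t]_t$ for a Lipschitz curve $(m_t)$ in $\cP_*(V)$, and each function $t\mapsto\cE_t(\psi)\in[0,\infty]$ is continuous on $[0,T]$ and Lipschitz near all but countably many points of $O_\psi$.
\end{definition}

Apart from measurability, the first notion only asks that distinct vertices of $\cX_t$ stay distinct for times near $t$ and exchange mass at bounded rates. Nothing is assumed inside a collapsing or spawned group. The rates may jump, and $|\cX_t|$ and $1/\pi_t$ may be unbounded. We will see that the families of \cite{EK} are tame, and that tame families are time-dependent Markov triples. Neither notion restricts the set of singular times.

A \emph{dual heat flow} on an interval $J$ is a family $\mu_r\in\cP(\cX_r)$, $r\in J$, such that for each $\psi$ the function $r\mapsto\ip{\psi,\mu_r}$ is locally Lipschitz on $J\cap O_\psi$ and satisfies there
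\begin{equation}\label{eq:dual}
\partial_r\ip{\psi,\mu_r}=-\ip{\Delta_r\psi,\mu_r}\quad\text{a.e.}
\end{equation}
The heat flow is \emph{well posed} on $J$ if a dual heat flow on $[s,t]\subset J$ is always determined by $\mu_t$. When no interval is named, we mean $J=[0,T]$. In the well-posed case we set $\hat P_{t,s}\mu_t=\mu_s$ and let $P_{t,s}:\cF_s\to\cF_t$ be the adjoint. We say that $(\mathrm D_-)$, respectively $(\mathrm D_+)$, holds if, whenever $\psi\notin\cF_t$, the function $r\mapsto\cE_r(\psi)$ is not integrable on any interval $(t-\eps,t)$, respectively $(t,t+\eps)$, contained in $[0,T]$.

Our first result is about the heat equation.

\begin{theorem}\label{thm:heat}
Consider a time-dependent Markov triple.
\begin{itemize}
\item[(i)] Every $\mu\in\cP(\cX_t)$ is the terminal value of a dual heat flow on $[0,t]$. If the heat flow is well posed, then $t\mapsto P_{t,s}\psi$ is continuous in $\ell^\infty(V)$ and $\partial_tP_{t,s}\psi=\Delta_tP_{t,s}\psi$ for a.e.~$t$.
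\item[(ii)] If the triple is tame, the heat flow is well posed if and only if $(\mathrm D_-)$ holds.
\end{itemize}
\end{theorem}

To differentiate at an arbitrary time $t$, note that $\cX_r$ refines $\cX_t$ for $r$ near $t$. For such $r$, and for $\mu,\nu\in\cP(\cX_t)$ and $\psi\in\cF_t$, we put
\[
\Gamma_r(\mu,\psi)=\max_{\mu'}\Gamma_r(\mu',\psi)\;,\qquad \cW_r(\mu,\nu)=\min_{\mu',\nu'}\cW_r(\mu',\nu')\;,
\]
where $\mu',\nu'\in\cP(\cX_r)$ run over the lifts of $\mu,\nu$. If $\cX_r=\cX_t$, these are the usual quantities. We write $\up_tf_t$ and $\low_tf_t$ for the upper and lower limits of $(f_r-f_t)/(r-t)$ as $r\to t$. The following is our main result.

\begin{theorem}\label{thm:main}
Consider a time-dependent Markov triple. Assume either that its heat flow is well posed, or that merging vertices approach each other, in the sense that for all $t>0$
\begin{equation}\label{eq:M}
\liminf_{r\uparrow t}\ \max\big\{\cW_r(\delta_x,\delta_y):x,y\in\cX_r\text{ lie in the same cell of }\cX_t\big\}=0\;.
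\end{equation}
Then the following are equivalent.
\begin{itemize}
\item[(I)] \emph{Bochner inequality.} We have $\up_t\Gamma_t(\mu,\psi)<\infty$ for all $t$, $\mu\in\cP_*(\cX_t)$ and $\psi\in\cF_t$. For a.e.~$t$, \eqref{eq:B} holds with $\up_t$ for all such $\mu$ and $\psi$.
\item[(II)] \emph{Gradient estimate.} The heat flow is well posed, and \eqref{eq:G} holds for all $s\le t$, $\mu\in\cP(\cX_t)$ and $\psi\in\cF_s$.
\item[(III)] \emph{Transport estimate.} The heat flow is well posed, and \eqref{eq:T} holds for all $s\le t$ and $\mu,\nu\in\cP(\cX_t)$.
\item[(IV)] \emph{Dynamic convexity.} We have $\low_t\cW_t^2(\mu,\nu)>-\infty$ for all $t$ and $\mu,\nu\in\cP_*(\cX_t)$. For a.e.~$t$, \eqref{eq:C} holds with $\low_t$ for all $\cW_t$-geodesics with endpoints in $\cP_*(\cX_t)$.
\end{itemize}
\end{theorem}

We call a time-dependent Markov triple a \emph{super Ricci flow} if it satisfies (II). Neither the assumption of the theorem nor the finiteness requirements in (I) and (IV) can be omitted, see Example~\ref{ex:cantor}. When the vertex weights are bounded below, both \eqref{eq:M} and the local boundedness in Definition~\ref{def:triple} are consequences of the gradient estimate, see Section~\ref{sec:rate}.

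For tame triples we can say exactly when the almost everywhere inequalities suffice. Call a triple \emph{lumpable from the right} if $\Delta_r\psi\to\Delta_t\psi$ as $r\downarrow t$, for all $t<T$ and $\psi\in\cF_t$. Lumpability from the left is defined in the same way. The condition says that, for cells $z\neq z'$ of $\cX_t$, the total rate from a vertex $x\subset z$ into $z'$ tends to $Q_t(z,z')$ for each individual $x$. The compatibility condition of \cite{EK} asks this only on average over $x$.

\begin{theorem}\label{thm:tame}
For a tame triple the following are equivalent.
\begin{itemize}
\item[(a)] It is a super Ricci flow.
\item[(b)] It is lumpable from the right, and for a.e.~$t$, \eqref{eq:B} holds for all $\mu\in\cP_*(\cX_t)$, $\psi\in\cF_t$.
\item[(c)] It is lumpable from the right, and for a.e.~$t$, \eqref{eq:C} holds for all $\cW_t$-geodesics with endpoints in $\cP_*(\cX_t)$.
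\end{itemize}
Here $\partial_t$ is the upper left Dini derivative in \textup{(b)} and the lower left one in \textup{(c)}, both taken along the times $r$ with $\cX_r=\cX_t$. If $(\mathrm D_+)$ holds, lumpability may be omitted from \textup{(b)} and \textup{(c)}. Every tame super Ricci flow is also lumpable from the left.
\end{theorem}

\begin{corollary}\label{cor:EK}
The main theorem of \cite{EK} holds without the conditions \eqref{eq:growth}.
\end{corollary}

In contrast, the non-integrability of the rates at spawning times cannot be deleted from that theorem. Example~\ref{ex:path} satisfies all its other hypotheses, has a well-posed heat flow, and obeys \eqref{eq:B} at every non-singular time, but it violates \eqref{eq:G}.

We comment on the proofs. In \cite{EK}, the conditions \eqref{eq:growth} serve to make the interpolation $r\mapsto\Gamma_r(\hat P_{t,r}\mu,P_{r,s}\psi)$ continuous at singular times. We do not use this continuity. We extend the estimates to the endpoints of an interval by letting their data vary with $r$, in such a way that the exploding edges either carry no gradient or appear with a favourable sign. A Baire category argument then leaves a perfect set of times on which the vertex set is constant. Only along this set do we differentiate the interpolation. Dynamic convexity is handled by the same argument, through a first variation formula for $\cW^2$.

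\subsection{Connection to the literature}

The closest earlier work is \cite{EK}, from which we take the four properties and the interpolation above. We know of no later weakening of its hypotheses. The static theory is due to Maas \cite{Ma}, Mielke \cite{Mi}, and Erbar and Maas \cite{EM}. In the continuous setting, singular super Ricci flows are studied by Bamler \cite{Ba}, by Lakzian and Munn \cite{LM}, and by Lakzian \cite{La}; see \cite{survey} for a survey of synthetic Ricci flows. Flows of graphs driven by the Ollivier or Bakry--\'Emery curvature are considered in \cite{BLLWY,HLW}, among others.

Several of our tools are borrowed. Lemma~\ref{lem:duality} is the equivalence of (II) and (III) from \cite{EK}, a duality of the kind established by Kuwada \cite{Ku}. Lemma~\ref{lem:rom} is a variant of Romanovski's lemma from the theory of the Denjoy integral, see \cite{EV}, and the end of the proof of Lemma~\ref{lem:hom} is a classical monotonicity argument, see \cite{Sa}. Hendrickx and Tsitsiklis \cite{HT} showed that balanced averaging systems converge without any bound on their rates, with equal limits across non-integrable edges. Lemma~\ref{lem:BV} is a version of this adapted to our setting. Lumpability is a classical notion for Markov chains \cite{KeS}.

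\subsection*{Organization}
Section~\ref{sec:prelim} collects static facts. Section~\ref{sec:heat} constructs the heat flow and gives the continuation principle. Theorem~\ref{thm:main} is proved in Section~\ref{sec:char}, and the results on tame triples in Section~\ref{sec:tame}. Section~\ref{sec:ex} contains the examples.

\section{Preliminaries on the transport distance}\label{sec:prelim}

\subsection{Definitions and elementary bounds}

Fix a Markov triple $(\cX,Q,\pi)$. We write $\nabla\psi(x,y)=\psi(y)-\psi(x)$ and $\Delta\psi(x)=\sum_yQ(x,y)\nabla\psi(x,y)$. The adjoint of $\Delta$ for the pairing $\ip{\psi,\sigma}=\sum_x\psi(x)\sigma(x)$ is $\hat\Delta$, and the entropy is $\cH(\mu)=\ip{\log(\mu/\pi),\mu}$. The logarithmic mean $\Lambda(a,b)=\int_0^1a^\alpha b^{1-\alpha}\dd\alpha$ is continuous, non-decreasing, concave and $1$-homogeneous on $[0,\infty)^2$, hence superadditive. Set
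\begin{align*}
\Gamma(\mu,\psi)&=\frac12\sum_{x\ne y}|\nabla\psi(x,y)|^2\,\Lambda\big(\mu(x)Q(x,y),\mu(y)Q(y,x)\big)\;,\qquad\cE(\psi)=\Gamma(\pi,\psi)\;,\\
\Gamma_2(\mu,\psi)&=\frac12\frac{\dd}{\dd h}\Big|_{h=0}\Gamma(\mu+h\hat\Delta\mu,\psi-h\Delta\psi)\qquad\text{for }\mu\in\cP_*(\cX)\;.
\end{align*}
The function $G(\mu,\sigma)=\sup_\psi\{2\ip{\psi,\sigma}-\Gamma(\mu,\psi)\}$ is jointly convex, and
\[
\cW^2(\mu^0,\mu^1)=\inf\int_0^1G(\mu^a,\dot\mu^a)\,\dd a\;,
\]
the infimum being over absolutely continuous curves in $\cP(\cX)$ with the given endpoints.

We use the following results of \cite{Ma,EM}. The function $\cW$ is a geodesic distance on $\cP(\cX)$ which induces the Euclidean topology, and $\cW^2$ is jointly convex. On $\cP_*(\cX)$, $\cW$ is the distance of the smooth Riemannian metric $G$, and the gradient of $\cH$ in this metric is $-\hat\Delta\mu$. Geodesics always have constant speed.

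Whenever $G(\mu,\sigma)$ is finite, we have $\ip{\psi,\sigma}^2\le\Gamma(\mu,\psi)G(\mu,\sigma)$. In particular
\begin{equation}\label{eq:lip}
|\ip{\psi,\mu-\nu}|\le\max_{\eta\in\cP(\cX)}\Gamma(\eta,\psi)^{1/2}\,\cW(\mu,\nu)\;.
\end{equation}
Suppose that distinct values of $\psi$ differ by at least $\gamma>0$. Then $|\nabla\psi|\le|\nabla\psi|^2/\gamma$, so that
\begin{equation}\label{eq:lap}
\norm{\Delta\psi}\le\cE(\psi)/(\gamma\min\pi)\;.
\end{equation}
Moreover, for $0\le\eps<1$,
\begin{equation}\label{eq:pert}
\norm{\phi-\psi}\le\eps\gamma/2\quad\Longrightarrow\quad|\nabla\phi|\ge(1-\eps)|\nabla\psi|\quad\Longrightarrow\quad\Gamma(\mu,\phi)\ge(1-\eps)^2\Gamma(\mu,\psi)\;.
\end{equation}
The constants in \eqref{eq:pert} do not depend on $Q$. For functions on $V$, the middle inequality also shows that $\phi\in\cF_r$ implies $\psi\in\cF_r$.

Linear interpolation and $\Lambda(a,b)\ge\sqrt{ab}$ give $\cW^2(\delta_x,\delta_y)\le4/\min\{Q(x,y),Q(y,x)\}\le4/w(x,y)$. If $\cE(\one_A)\ge R$ for every set $A$ separating $x$ from $y$, then $x$ and $y$ are joined by a path of edges of weight at least $R/|\cX|^2$. In that case
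\begin{equation}\label{eq:cut}
\cW(\delta_x,\delta_y)\le2|\cX|^2R^{-1/2}\;.
\end{equation}

\subsection{Duality and first variation}

\begin{lemma}\label{lem:duality}
Let $(\cX',Q',\pi')$ be a second Markov triple and $P:\R^{\cX}\to\R^{\cX'}$ a Markov operator with adjoint $\hat P$. Then $\Gamma'(\mu,P\psi)\le\Gamma(\hat P\mu,\psi)$ for all $\mu,\psi$ if and only if $\cW(\hat P\mu,\hat P\nu)\le\cW'(\mu,\nu)$ for all $\mu,\nu$.
\end{lemma}

\begin{proof}
The first inequality gives $G(\hat P\mu,\hat P\sigma)\le G'(\mu,\sigma)$, and hence the second. For the converse we may assume $\mu\in\cP_*(\cX')$, by continuity. Choose $\sigma$ of mass zero with $\ip{P\psi,\sigma}=G'(\mu,\sigma)=\Gamma'(\mu,P\psi)=:g$. Then
\[
\cW\big(\hat P\mu,\hat P(\mu+\eps\sigma)\big)\le\cW'(\mu,\mu+\eps\sigma)\le\eps\sqrt g+o(\eps)\;.
\]
Almost minimizing curves for the left-hand side shrink to $\hat P\mu$ as $\eps\downarrow0$. Integrating along them, we get $\eps g\le(\Gamma(\hat P\mu,\psi)+o(1))^{1/2}(\eps\sqrt g+o(\eps))$. Thus $g\le\Gamma(\hat P\mu,\psi)$.
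\end{proof}

\begin{lemma}\label{lem:first}
The function $\cW^2$ is $C^1$ on $\cP_*(\cX)^2$. For every geodesic with endpoints in $\cP_*(\cX)$,
\[
\dd\cW^2(\mu^0,\mu^1)\big[\hat\Delta\mu^0,\hat\Delta\mu^1\big]=-2\Big(\partial_a\cH(\mu^a)\big|_{a=1}-\partial_a\cH(\mu^a)\big|_{a=0}\Big)\;.
\]
\end{lemma}

\begin{proof}
For small $\eps$, the geodesic lies in $\cP_*(\cX)$ on $[0,\eps]\cup[1-\eps,1]$, so it is a smooth Riemannian geodesic there. Given small $\eta^0,\eta^1$ of mass zero, add $(1-a/\eps)\eta^0$ to the first piece and $(1-(1-a)/\eps)\eta^1$ to the last. The action of the two new pieces, plus $(1-2\eps)\cW^2(\mu^0,\mu^1)$, is a smooth function of $(\eta^0,\eta^1)$. It dominates $\cW^2(\mu^0+\eta^0,\mu^1+\eta^1)$, with equality at $0$. By the Riemannian first variation formula, its differential at $0$ is $2\ip{\dot\mu^1,\eta^1}_G-2\ip{\dot\mu^0,\eta^0}_G$.

A convex function touched from above by a smooth function is differentiable at the contact point, with the same differential. A differentiable convex function is $C^1$. It remains to insert $\hat\Delta\mu=-\operatorname{grad}\cH(\mu)$.
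\end{proof}

\begin{lemma}\label{lem:cont}
Let $(\cX,Q_k,\pi_k)$ be Markov triples with $Q_k\to Q$. Then $\Gamma_k\to\Gamma$ in $C^1_{\rm loc}(\cP_*(\cX)\times\R^\cX)$ and $\cW_k^2\to\cW^2$ in $C^1_{\rm loc}(\cP_*(\cX)^2)$.
\end{lemma}

\begin{proof}
The claim for $\Gamma$ follows from the integral formula for $\Lambda$. Since $Q_k\ge(1-o(1))Q$ off the diagonal, we have $\limsup_k\cW_k\le\cW$.

On $\{\mu\ge\eps\pi\}$ the forms $\Gamma(\mu,\cdot)$ are uniformly positive definite modulo constants, so $G\le(1+o(1))G_k$ there. By convexity, the map $\mu\mapsto\mu_\eps=(1-\eps)\mu+\eps\pi$ does not increase the $G_k$-action of a curve. Hence $\cW(\mu_\eps,\nu_\eps)\le\liminf_k\cW_k(\mu,\nu)$. Letting $\eps\to0$ gives pointwise convergence. For differentiable convex functions this implies convergence in $C^1_{\rm loc}$ \cite[Thms.~10.8 and 25.7]{Ro}.
\end{proof}

\section{Heat equations on general space-times}\label{sec:heat}

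Throughout this section and the next we fix a time-dependent Markov triple. Since $\cX_r$ refines $\cX_t$ for $r$ near $t$, the sets $\{t:|\cX_t|\le n\}$ are closed. The sets $I_\cX=\{t:\cX_t=\cX\}$ with $|\cX|=n$ are disjoint and relatively open in $\{t:|\cX_t|\le n\}$. Thus each $I_\cX$ is a Borel set, and only countably many partitions occur.

\subsection{Construction of the heat flow}

The next two propositions prove Theorem~\ref{thm:heat}(i).

\begin{proposition}\label{prop:exist}
Every $\mu\in\cP(\cX_t)$ is the terminal value of a dual heat flow on $[0,t]$.
\end{proposition}

\begin{proof}
Let $E_r:\ell^\infty(V)\to\cF_r$ average over each cell with respect to a finitely supported probability measure on that cell, depending measurably on $r$. For instance, fix one point in every cell that occurs and evaluate there. The operators
\[
L_r^n=n\big((\Id-\Delta_r/n)^{-1}E_r-\Id\big)
\]
are Markov generators on $V$ with jump rates at most $n$. For $\psi\in\cF_r$ we have $L_r^n\psi=(\Id-\Delta_r/n)^{-1}\Delta_r\psi$. Therefore
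\begin{equation}\label{eq:yosida}
\norm{L_r^n\psi}\le\norm{\Delta_r\psi}\;,\qquad L^n_r\psi\to\Delta_r\psi\qquad(\psi\in\cF_r)\;.
\end{equation}
Solve $\partial_r\mu^n_r=-\hat L_r^n\mu_r^n$ in $\ell^1(V)$, backwards from a finitely supported lift of $\mu$ at time $t$. The $\mu_r^n$ are probability measures. By \eqref{eq:yosida}, the functions $r\mapsto\ip{\psi,\mu_r^n}$ are locally Lipschitz on $O_\psi$, uniformly in $n$. Apply the Arzel\`a--Ascoli theorem with $\psi$ running over the indicators of the countably many cells. Along a subsequence, $[\mu^n_r]_r$ then converges to some $\mu_r\in\cP(\cX_r)$ for every $r\le t$. Dominated convergence gives the integrated form of \eqref{eq:dual}.
\end{proof}

Suppose that the heat flow is well posed on a compact interval $J$. Restrictions and convex combinations of dual heat flows are dual heat flows. Hence, for $s\le r\le t$ in $J$, the map $\hat P_{t,s}$ extends linearly, $P_{t,s}$ is a Markov operator, and $P_{t,s}=P_{t,r}P_{r,s}$. Equation \eqref{eq:dual} becomes
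\begin{equation}\label{eq:duhamel}
P_{t,s}\psi=\psi+\int_s^tP_{t,r}\Delta_r\psi\,\dd r\qquad\text{if }[s,t]\subset J\cap O_\psi\;.
\end{equation}

\begin{proposition}\label{prop:prop}
Let the heat flow be well posed on $J$, and let all times lie in $J$.
\begin{itemize}
\item[(i)] For each $\tau$ there is $K$ such that $\norm{P_{t,s}\psi-\psi}\le K(t-s)\norm\psi$ for all $\psi\in\cF_\tau$ and all $s\le t$ near $\tau$.
\item[(ii)] For a.e.~$\tau$ we have $P_{t,s}=\Id+(t-s)\Delta_\tau+o(t-s)$ on $\cF_\tau$, for $s\le\tau\le t$ and $t-s\to0$.
\item[(iii)] For $\psi\in\cF_s$, the curve $\psi_t=P_{t,s}\psi$ is continuous in $\ell^\infty(V)$, and $\partial_t\psi_t=\Delta_t\psi_t$ for a.e.~$t$.
\item[(iv)] If $s<t$ and $\mu^r\in\cP(\cX_r)$ are lifts of $\mu\in\cP(\cX_t)$, then $\hat P_{r,s}\mu^r\to\hat P_{t,s}\mu$ as $r\uparrow t$.
\end{itemize}
\end{proposition}

\begin{proof}
Part (i) follows from \eqref{eq:duhamel}. Almost every $\tau\in I_\cX$ is a density point of $I_\cX$ and a Lebesgue point of $r\mapsto\one_{I_\cX}(r)Q_r$. For such $\tau$ and $\psi\in\cF_\tau$, local boundedness gives $\int_s^t\norm{\Delta_r\psi-\Delta_\tau\psi}\dd r=o(t-s)$. Now (ii) follows from \eqref{eq:duhamel} and from (i) applied to $\Delta_\tau\psi$.

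Right continuity in (iii) follows from (i). For left continuity, let $r_k\uparrow t$ and let $x_k\in\cX_{r_k}$ be contained in a cell $z\in\cX_t$. By the compactness argument of Proposition~\ref{prop:exist}, a subsequence of the flows $r\mapsto\hat P_{r_k,r}\delta_{x_k}$ converges to a dual heat flow $(\mu_r)$ on $[s,t)$. By (i) we have $[\mu_r]_t\to\delta_z$ as $r\uparrow t$, so setting $\mu_t=\delta_z$ gives a dual heat flow on $[s,t]$. By uniqueness, $\psi_{r_k}(x_k)\to\psi_t(z)$. This proves continuity in $\ell^\infty(V)$, and (iv) follows by duality.

Finally let $\tau>s$ be as in the proof of (ii). Then $\psi_r=\psi_\tau+(r-\tau)\Delta_\tau\psi_\tau+o(r-\tau)$ for $r>\tau$, and also for $r<\tau$ in $I_{\cX_\tau}$. For any other $r<\tau$, pick $r'\in I_{\cX_\tau}$ with $0\le r-r'=o(\tau-r)$. By (i), $\psi_r=\psi_{r'}+o(\tau-r)$, so the expansion holds for $r$ as well.
\end{proof}

\subsection{A continuation principle}

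A non-empty compact set $F\subset[0,T]$ with convex hull $[c,d]$ is called \emph{homogeneous} if there is a partition $\cX$ such that $F\subset I_\cX$, $\cX_r$ refines $\cX$ for all $r\in[c,d]$, and
\begin{equation}\label{eq:small}
(d-c)\norm{\Delta_r\psi}\le\tfrac12\norm\psi\qquad\text{for all }r\in[c,d],\ \psi\in\R^\cX\;.
\end{equation}
The \emph{gaps} of $F$ are the closures of the components of $[c,d]\setminus F$. A \emph{portion} of $F$ is a set $F\cap[c',d']$ with $c',d'\in F$ and $F\cap(c',d')\ne\emptyset$. A portion is again homogeneous, and its gaps are gaps of $F$.

\begin{lemma}\label{lem:rom}
Let $\cJ$ be a family of compact subintervals of $[0,T]$ which is stable under passing to subintervals and under unions of two intersecting members. Assume the following.
\begin{itemize}
\item[(A)] If all compact subintervals of $(a,b)$ belong to $\cJ$, then $[a,b]\in\cJ$.
\item[(B)] Every perfect homogeneous set whose gaps belong to $\cJ$ has a portion whose convex hull belongs to $\cJ$.
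\end{itemize}
Then $[0,T]\in\cJ$.
\end{lemma}

\begin{proof}
Let $S$ be the set of points of $(0,T)$ that are not interior to any member of $\cJ$. It is closed in $(0,T)$. By compactness and (A), $[a,b]\in\cJ$ whenever $(a,b)\cap S=\emptyset$. Hence $S$ has no isolated points, and it suffices to show that $S$ is empty.

Suppose it is not. By Baire's theorem there is an open interval $U$ meeting $S$ such that $|\cX_t|$ is bounded on $S\cap U$. Let $\tau$ maximize $|\cX_t|$ on $S\cap U$. For $t$ near $\tau$ the partition $\cX_t$ refines $\cX_\tau$, so it equals $\cX_\tau$ if $t\in S$. For a small open interval $U'\ni\tau$, the closure of $S\cap U'$ is therefore a perfect homogeneous subset of $S$, and its gaps belong to $\cJ$. By (B), some member of $\cJ$ has a point of $S$ in its interior, a contradiction.
\end{proof}

\begin{lemma}\label{lem:unique}
\textup{(i)} Let the heat flow be well posed on all compact subintervals of $(a,b)$. Assume that $\liminf_{r\uparrow b}\dist(P_{r,s}\psi,\cF_b)=0$ for all $s\in(a,b)$ and $\psi\in\cF_s$. Then the heat flow is well posed on $[a,b]$.

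\textup{(ii)} If the heat flow is well posed on each gap of a homogeneous set $F$, then it is well posed on the convex hull of $F$.
\end{lemma}

\begin{proof}
Let $(\sigma_r)$ be the difference of two dual heat flows, defined on a subinterval of the interval in question, which agree at the terminal time $t$.

(i) If $t<b$, then $\sigma_s=0$ for $s>a$ by assumption. If $t=b$, then $\ip{\psi,\sigma_s}=\ip{P_{r,s}\psi,\sigma_r}$ for $a<s<r<b$. Since $\norm{\sigma_r}_1\le2$ and $[\sigma_r]_b\to0$, the right-hand side tends to $0$ along a sequence $r\uparrow b$. So again $\sigma_s=0$ for $s>a$. Finally, $\sigma_a=\lim_{s\downarrow a}[\sigma_s]_a=0$.

(ii) Let $M=\sup_r\norm{\sigma_r}_1$. For $r\in F$, \eqref{eq:dual} and \eqref{eq:small} give $\norm{\sigma_r}_1\le M/2$. If $r$ lies in a gap $[a,b]$, then $\sigma_r=\hat P_{r',r}\sigma_{r'}$ with $r'=\min\{b,t\}$, so $\norm{\sigma_r}_1\le\norm{\sigma_{r'}}_1\le M/2$. Hence $M=0$.
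\end{proof}

\section{Equivalence of the characterizations}\label{sec:char}

In this section we prove Theorem~\ref{thm:main}. Lemma~\ref{lem:duality} gives (II)$\Leftrightarrow$(III). We first derive (I) and (IV) from these estimates, and then prove the two converse implications together.

\subsection{Differentiating the estimates}

\begin{proof}[Proof of \textup{(II)}$\Rightarrow$\textup{(I)} and \textup{(III)}$\Rightarrow$\textup{(IV)}]
Fix $t$, $\mu,\nu\in\cP_*(\cX_t)$ and $\psi\in\cF_t$, and put $h=|r-t|$. The letter $e$ denotes errors which are $O(h)$ for every $t$, and $o(h)$ if $t$ is as in Proposition~\ref{prop:prop}(ii). Let $D=-\frac12\dd\cW_t^2(\mu,\nu)[\hat\Delta_t\mu,\hat\Delta_t\nu]$. By Lemma~\ref{lem:first}, $D$ is the left-hand side of \eqref{eq:C} for every geodesic from $\mu$ to $\nu$.

\smallskip
{\bf Step 1:} Let $r>t$. Uniformly over the lifts $\mu'\in\cP(\cX_r)$ of $\mu$, we have $\hat P_{r,t}\mu'=\mu+h\hat\Delta_t\mu+e$, and likewise for $\nu$. The function $\phi=\psi-h\Delta_t\psi$ satisfies $P_{r,t}\phi=\psi+e$. By \eqref{eq:pert} and (II), respectively by (III),
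\begin{align*}
\Gamma_r(\mu',\psi)&\le(1+e)\,\Gamma_r(\mu',P_{r,t}\phi)\le(1+e)\,\Gamma_t(\hat P_{r,t}\mu',\phi)=\Gamma_t(\mu,\psi)+2h\Gamma_{2,t}(\mu,\psi)+e\;,\\
\cW^2_r(\mu',\nu')&\ge\cW_t^2(\hat P_{r,t}\mu',\hat P_{r,t}\nu')=\cW_t^2(\mu,\nu)-2hD+e\;.
\end{align*}

{\bf Step 2:} Let $r<t$. The restriction of $P_{t,r}$ to $\cF_t$ is a Markov operator $A=\Id+h\Delta_t+e$ on $\cF_t$. For small $h$, the measure $\tilde\mu=\hat A^{-1}\mu=\mu-h\hat\Delta_t\mu+e$ lies in $\cP_*(\cX_t)$, and $\hat P_{t,r}\tilde\mu$ is a lift of $\mu$. Define $\tilde\nu$ in the same way. Then
\begin{align*}
\Gamma_r(\mu,\psi)&\ge\Gamma_r(\hat P_{t,r}\tilde\mu,\psi)\ge\Gamma_t(\tilde\mu,A\psi)=\Gamma_t(\mu,\psi)-2h\Gamma_{2,t}(\mu,\psi)+e\;,\\
\cW_r^2(\mu,\nu)&\le\cW_r^2(\hat P_{t,r}\tilde\mu,\hat P_{t,r}\tilde\nu)\le\cW_t^2(\tilde\mu,\tilde\nu)=\cW_t^2(\mu,\nu)+2hD+e\;.
\end{align*}
The two steps together give (I) and (IV).
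\end{proof}

\subsection{Extension to endpoints}

Call a compact interval \emph{good} if the heat flow is well posed on it and \eqref{eq:G}, or equivalently \eqref{eq:T}, holds for all $s\le t$ in it. By continuity, it is enough to check these estimates for strictly positive measures. Subintervals of good intervals are good, and so is the union of two intersecting good intervals.

To treat (I) and (IV) at once, we use the following notation.
\begin{align*}
\text{Case }\Gamma:&\quad\xi=(\mu,\psi)\;,&f_r(\xi)&=\Gamma_r(\mu,\psi)\;,&v_t(\xi)&=(-\hat\Delta_t\mu,\Delta_t\psi)\;,\\
\text{Case }\cW:&\quad\xi=(\mu,\nu)\;,&f_r(\xi)&=-\cW_r^2(\mu,\nu)\;,&v_t(\xi)&=(-\hat\Delta_t\mu,-\hat\Delta_t\nu)\;.
\end{align*}
Let $\Xi_t$ be $\cP_*(\cX_t)\times\cF_t$ in the first case and $\cP_*(\cX_t)^2$ in the second. By Lemma~\ref{lem:first}, both (I) and (IV) take the form
\begin{equation}\label{eq:both}
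\up_tf_t<\infty\ \text{ on $\Xi_t$ for all }t\;,\qquad\up_tf_t+\dd f_t[v_t]\le0\ \text{ on $\Xi_t$ for a.e.~}t\;.
\end{equation}

\begin{lemma}\label{lem:end}
Assume \eqref{eq:M} or well-posedness, and let all compact subintervals of $(a,b)$ be good. Then the heat flow is well posed on $[a,b]$. Moreover, the following holds in either case.
\begin{itemize}
\item[(i)] If $\limsup_{r\downarrow a}f_r\le f_a$ on $\Xi_a$, then $[a,t]$ is good for all $t\in(a,b)$.
\item[(ii)] If $\liminf_{r\uparrow b}f_r\ge f_b$ on $\Xi_b$, then $[s,b]$ is good for all $s\in(a,b)$.
\end{itemize}
\end{lemma}

\begin{proof}
For $a<s<r<b$ and $\psi\in\cF_s$, \eqref{eq:lip} and \eqref{eq:T} give
$|P_{r,s}\psi(x)-P_{r,s}\psi(y)|\le C\,\cW_r(\delta_x,\delta_y)$, with $C$ independent of $r$. So \eqref{eq:M} implies well-posedness on $[a,b]$, by Lemma~\ref{lem:unique}(i).

(i) We may take $t$ so close to $a$ that $\norm{P_{t,a}\psi-\psi}\le\frac12\norm\psi$ on $\cF_a$. Then $\hat P_{t,a}$ is surjective on signed measures and preserves strict positivity. The linear maps $[\hat P_{t,r}\,\cdot\,]_a$ preserve mass and converge to $\hat P_{t,a}$ as $r\downarrow a$. Given $\mu\in\cP_*(\cX_t)$, we can therefore find $\mu^r\to\mu$ in $\cP_*(\cX_t)$ such that $\hat P_{t,r}\mu^r$ is a lift of $\hat P_{t,a}\mu$. Choose $\nu^r\to\nu$ in the same way. For $\psi\in\cF_a$, the estimates on $[r,t]$ give
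\[
\Gamma_t(\mu^r,P_{t,r}\psi)\le\Gamma_r(\hat P_{t,a}\mu,\psi)\;,\qquad\cW_r(\hat P_{t,a}\mu,\hat P_{t,a}\nu)\le\cW_t(\mu^r,\nu^r)\;.
\]
Since $P_{t,r}\psi\to P_{t,a}\psi$, letting $r\downarrow a$ yields \eqref{eq:G} in Case $\Gamma$ and \eqref{eq:T} in Case $\cW$.

(ii) Let $\mu,\nu\in\cP_*(\cX_b)$, $\psi\in\cF_s$ and $\psi_r=P_{r,s}\psi$. In Case $\Gamma$, let $\mu^r$ be a lift of $\mu$ attaining $\Gamma_r(\mu,\psi_b)$. Since $\psi_r\to\psi_b$ uniformly, \eqref{eq:pert} gives
\[
(1-o(1))\,\Gamma_r(\mu,\psi_b)\le\Gamma_r(\mu^r,\psi_r)\le\Gamma_s(\hat P_{r,s}\mu^r,\psi)\;.
\]
In Case $\cW$, let $\mu^r,\nu^r$ be lifts attaining $\cW_r(\mu,\nu)$. Then $\cW_s(\hat P_{r,s}\mu^r,\hat P_{r,s}\nu^r)\le\cW_r(\mu,\nu)$. In both cases we let $r\uparrow b$ and use Proposition~\ref{prop:prop}(iv).
\end{proof}

\subsection{Monotonicity along homogeneous sets}

In the next lemma all limits in $r$ are taken along $F$. A condition on a one-sided limit is void at points isolated from that side. We write $\Xi$ for the common value of $\Xi_r$, $r\in F$.

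\begin{lemma}\label{lem:hom}
Let $F$ be a homogeneous set with good gaps. Suppose that the following holds in one of the two cases.
\begin{itemize}
\item[($\alpha$)] The functions $f_r$, $r\in F$, are locally bounded on $\Xi$, uniformly in $r$.
\item[($\beta$)] For all $\tau\in F$ and $\xi\in\Xi$,
\[
\limsup_{r\downarrow\tau}f_r(\xi)\le f_\tau(\xi)\;,\qquad Df_\tau(\xi):=\limsup_{r\uparrow\tau}\frac{f_\tau(\xi)-f_r(\xi)}{\tau-r}<\infty\;.
\]
\item[($\gamma$)] For a.e.~$\tau\in F$ we have $Df_\tau+\dd f_\tau[v_\tau]\le0$ on $\Xi$.
\end{itemize}
Then the convex hull $[c,d]$ of $F$ is good.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:unique}(ii), the heat flow is well posed on $[c,d]$. Since the gaps are good, it suffices to prove the estimate for $s<t$ in $F$. We may thus replace $F$ by $F\cap[s,t]$.

\smallskip
{\bf Step 1:} For strictly positive $\mu,\nu$ and $r\in F$, let $\xi_r=(\hat P_{t,r}\mu,P_{r,s}\psi)$ in Case $\Gamma$ and $\xi_r=(\hat P_{t,r}\mu,\hat P_{t,r}\nu)$ in Case $\cW$. Put $\Phi(r)=f_r(\xi_r)$. We have to show that $\Phi(t)\le\Phi(s)$, and we know that $\Phi(b)\le\Phi(a)$ for every gap $[a,b]$.

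By \eqref{eq:duhamel} and \eqref{eq:small}, the curve $\xi_r$ is Lipschitz on $F$ and $\hat P_{t,r}\mu\ge\mu/2$. So $\xi_r$ stays in a compact subset of $\Xi$. The functions $f_r$ are locally Lipschitz on $\Xi$, uniformly in $r\in F$. In Case $\Gamma$ this holds because $Q_r$ is bounded on $F$, and in Case $\cW$ it follows from ($\alpha$) and convexity. Write
\begin{equation}\label{eq:split}
\Phi(\tau)-\Phi(r)=\big[f_\tau(\xi_\tau)-f_r(\xi_\tau)\big]+\big[f_r(\xi_\tau)-f_r(\xi_r)\big]\;.
\end{equation}
The second bracket is $O(|\tau-r|)$. By ($\beta$), $\Phi$ is upper semicontinuous from the right, and
\[
\ell(\tau):=\liminf_{r\uparrow\tau}\frac{\Phi(\tau)-\Phi(r)}{\tau-r}<\infty
\]
at every $\tau\in F$ that is not isolated from the left.

\smallskip
{\bf Step 2:} We claim that $\ell\le0$ outside a null set $N$. Almost every $\tau\in F$ is a density point of $F$ and a Lebesgue point of $r\mapsto\one_F(r)Q_r$, and satisfies ($\gamma$) and Proposition~\ref{prop:prop}(ii). For such $\tau$ there are $r_k\uparrow\tau$ in $F$ with $Q_{r_k}\to Q_\tau$, and we have
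$\xi_\tau-\xi_{r_k}=(\tau-r_k)\big(v_\tau(\xi_\tau)+o(1)\big)$.
By Lemma~\ref{lem:cont}, the second bracket in \eqref{eq:split} equals $(\tau-r_k)\big(\dd f_\tau[v_\tau](\xi_\tau)+o(1)\big)$ at $r=r_k$. The claim now follows from ($\gamma$).

\smallskip
{\bf Step 3:} Choose open sets $U_k\supset N$ of measure at most $2^{-k}$, and put $\omega(r)=r+\sum_k|U_k\cap[0,r]|$. This function is continuous, its difference quotients are at least $1$, and $\omega'=\infty$ on $N$. Let $\Psi=\Phi-\eps\omega$ with $\eps>0$, and suppose that $\Psi(t)>\Psi(s)$.

Set $\tau=\inf\{r\in F:\Psi(r)\ge\Psi(t)\}$. By upper semicontinuity from the right, $\Psi(\tau)\ge\Psi(t)$. Hence $\tau>s$, and $\Psi(r)<\Psi(\tau)$ for all $r<\tau$ in $F$. This is impossible if $\tau$ is the right endpoint of a gap. Otherwise, Steps 1 and 2 show that the lower left derivative of $\Psi$ at $\tau$ is negative, which is also impossible. Thus $\Psi(t)\le\Psi(s)$, and we let $\eps\to0$.
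\end{proof}

\begin{proof}[Proof of \textup{(I)}$\Rightarrow$\textup{(II)} and \textup{(IV)}$\Rightarrow$\textup{(III)}]
We apply Lemma~\ref{lem:rom} to the family of good intervals. The first half of \eqref{eq:both} gives $\limsup_{r\downarrow t}f_r\le f_t\le\liminf_{r\uparrow t}f_r$ on $\Xi_t$. So (A) follows from Lemma~\ref{lem:end}.

For (B), let $F$ be a perfect homogeneous set with good gaps, partition $\cX$ and maximum $d$. Conditions ($\beta$) and ($\gamma$) follow from \eqref{eq:both}. In Case $\Gamma$, condition ($\alpha$) follows from \eqref{eq:small}.

In Case $\cW$, let $\Sigma$ be the simplex with vertices $\frac12(\delta_x+\pi_d)$, $x\in\cX$. For each pair of vertices we have $\limsup_{r\uparrow d}\cW_r\le\cW_d$. Since $F$ is perfect and $\cW_r^2$ is convex, there are a portion $F'$ of $F$ ending at $d$ and a constant $C$ such that $\Sigma$ has $\cW_r$-diameter at most $C$ for all $r\in F'$. Every point of $\cP_*(\cX)$ has a neighbourhood of the form $(1-\eps)\eta+\eps\Sigma$ with $\eta\in\cP(\cX)$. By convexity, its $\cW_r$-diameter is at most $C$ as well. A compact convex subset of $\cP_*(\cX)$ is covered by finitely many such neighbourhoods, so the triangle inequality gives ($\alpha$) on $F'$.

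In both cases (B) follows from Lemma~\ref{lem:hom}. This completes the proof of Theorem~\ref{thm:main}.
\end{proof}

\subsection{The rate of collapse}\label{sec:rate}

The energy $\cE_s(\one_A)$ is the total weight of the edges leaving $A$. In a super Ricci flow, this weight must become large before the cut disappears.

\begin{proposition}\label{prop:rate}
Consider a super Ricci flow with $\pi_t(x)\ge\delta>0$ for all $t$ and $x$. If $s<t$ and $\one_A\in\cF_s\setminus\cF_t$, then
\[
\cE_s(\one_A)\ge\frac{\delta^2}{16\,(t-s)}\;.
\]
In particular, \eqref{eq:M} holds.
\end{proposition}

\begin{proof}
Let $\psi_r=P_{r,s}\one_A$. Since $\dist(\one_A,\cF_t)\ge\frac12$, there is a first time $\tau\le t$ with $\norm{\psi_\tau-\one_A}=\frac14$. For $r\in[s,\tau]$, \eqref{eq:pert} shows that $\one_A\in\cF_r$. By \eqref{eq:lap}, \eqref{eq:pert}, \eqref{eq:G} and $\hat P_{r,s}\pi_r\le\pi_s/\delta$,
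\[
\delta\norm{\Delta_r\one_A}\le\cE_r(\one_A)\le4\cE_r(\psi_r)\le4\Gamma_s(\hat P_{r,s}\pi_r,\one_A)\le4\delta^{-1}\cE_s(\one_A)\;.
\]
Now \eqref{eq:duhamel} gives $\frac14\le4\delta^{-2}(t-s)\cE_s(\one_A)$. Since $|\cX_s|\le1/\delta$, the last claim follows from \eqref{eq:cut}.
\end{proof}

\begin{remark}
For $\pi_t\ge\delta$, the local boundedness in Definition~\ref{def:triple} is forced in the same way. Let $P_{t,s}$ be any Markov operators satisfying \eqref{eq:G}, such that $P_{t,t}=\Id$, $P_{t,s}\psi$ is continuous in $t$, and $P_{t,s}\psi\to\psi$ as $s\uparrow t$ for $\psi\in\cF_t$. Given $A\in\cX_t$, fix $s<t$ close to $t$, or $s=0$ if $t=0$. Then $\norm{P_{r,s}\one_A-\one_A}\le\frac14$ for all $r$ near $t$, and the last display bounds $\norm{\Delta_r\one_A}$.
\end{remark}

\section{Tame flows and their singularities}\label{sec:tame}

In this section the family is tame, and $\delta=\min_{t,v}m_t(v)>0$. The sets $O_\psi=\{t:\cE_t(\psi)<\infty\}$ are open, and $\Delta_t\psi$ is locally bounded on them by \eqref{eq:lap}. For cells $z\ne z'$ of $\cX_t$ and $r$ near $t$, the total weight at time $r$ of the edges between $z$ and $z'$ is
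\[
w_r(z,z')=\tfrac12\big(\cE_r(\one_z)+\cE_r(\one_{z'})-\cE_r(\one_{z\cup z'})\big)\;,
\]
which is continuous in $r$. In particular $Q_r$ is continuous on each $I_\cX$, and the family is a time-dependent Markov triple. It satisfies \eqref{eq:M} by \eqref{eq:cut}, because $\cE_r(\one_A)\to\infty$ as $r\to t$ if $\one_A\notin\cF_t$. Continuity of $w_r(z,z')$ also shows the following. If $\rho_r\ge0$ are functions on $V$ converging to some $\rho\in\cF_t$ as $r$ tends to $t$ from one side, then
\begin{equation}\label{eq:equil}
\Gamma_r\big([\rho_rm_r]_r,\psi\big)\to\Gamma_t(\rho\pi_t,\psi)\qquad\text{for all }\psi\in\cF_t\;.
\end{equation}

\subsection{Equilibration and well-posedness}

In the proof of Proposition~\ref{prop:exist}, we now take $E_r$ to be the conditional expectation with respect to $m_r$. Then $L_r^n$ is reversible with respect to $m_r$. We denote its edge weights by $w^n_r$. Its Dirichlet form is
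\begin{equation}\label{eq:moreau}
\cE_r^n(u)=\min_{\phi\in\cF_r}\big\{\cE_r(\phi)+n\norm{u-\phi}^2_{L^2(m_r)}\big\}\;,
\end{equation}
since the minimizer is $(\Id-\Delta_r/n)^{-1}E_ru$. The densities $\rho^n_r=\mu_r^n/m_r$ of the approximate dual flows satisfy $0\le\rho^n_r\le1/\delta$ and
\begin{equation}\label{eq:density}
\partial_r\rho_r^n=-L_r^n\rho_r^n-(\dot m_r/m_r)\rho_r^n\;.
\end{equation}

\begin{lemma}\label{lem:BV}
Let $u^n:[s,t]\to\R^V$ solve $\partial_ru^n=\pm L_r^nu^n+g^n$, with a fixed sign and with $u^n$ and $g^n$ uniformly bounded. Then a subsequence converges pointwise to a function $u$ of bounded variation. Its one-sided limits satisfy $u_{s+}\in\cF_s$ if $(\mathrm D_+)$ holds, and $u_{t-}\in\cF_t$ if $(\mathrm D_-)$ holds.
\end{lemma}

\begin{proof}
Consider the uniformly bounded, absolutely continuous functions
\[
Z^n(r)=\sum_{x,y\in V}m_r(x)m_r(y)\,|u^n_r(x)-u^n_r(y)|\;.
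\]
Put $\zeta(x)=\sum_ym_r(y)\sgn(u^n_r(x)-u^n_r(y))$. For a.e.~$r$, with errors bounded uniformly in $n$ and $r$,
\[
\pm\dot Z^n=2\sum_xm_r(x)\zeta(x)L_r^nu^n_r(x)+O(1)=-\sum_{x,y}w_r^n\,\nabla\zeta\,\nabla u_r^n+O(1)\;.
\]
If $u^n_r(y)>u^n_r(x)$, then $\zeta(y)-\zeta(x)\ge2\delta$. Thus $\nabla\zeta\,\nabla u^n_r\ge2\delta|\nabla u^n_r|$, and $\int_s^t\sum_{x,y}w_r^n|\nabla u_r^n|\,\dd r$ is bounded uniformly in $n$. This bounds both the total variation of $u^n$ and $\int_s^t\cE_r^n(u^n_r)\dd r$.

Helly's theorem gives the convergent subsequence. By \eqref{eq:moreau} we have $\cE_r(u_r)\le\liminf_n\cE^n_r(u_r^n)$, so $\cE_r(u_r)$ is integrable by Fatou's lemma. By \eqref{eq:pert}, $\cE_r(u_{s+})\le4\cE_r(u_r)$ for $r>s$ near $s$. Hence $(\mathrm D_+)$ forces $u_{s+}\in\cF_s$. The argument at $t$ is the same.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:heat}\textup{(ii)}]
Assume $(\mathrm D_-)$. We apply Lemma~\ref{lem:rom} to the intervals on which the heat flow is well posed. Condition (B) follows from Lemma~\ref{lem:unique}(ii). For (A), let $s\in(a,b)$ and $\psi\in\cF_s$, and solve $\partial_ru^n=L^n_ru^n$ on $[s,b]$ with $u^n_s=\psi$. Then $u_r^n(v)=\ip{\psi,\mu^n_s}$, where $\mu^n$ is the approximate dual flow with $\mu_r^n=\delta_v$. For $r<b$, well-posedness on $[s,r]$ therefore gives $u^n_r\to P_{r,s}\psi$. By Lemma~\ref{lem:BV}, $P_{r,s}\psi$ converges to an element of $\cF_b$ as $r\uparrow b$. So (A) follows from Lemma~\ref{lem:unique}(i).

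Conversely, suppose that $\psi\notin\cF_t$ and that $\cE_r(\psi)$ is integrable on $(t-\eps,t)$. Then a.e.~point of this interval lies in $O_\psi$. Choose $v,v'$ in the same cell of $\cX_t$ with $\psi(v)\ne\psi(v')$. By \eqref{eq:yosida} and \eqref{eq:lap}, the approximate dual flow with $\mu_t^n=\delta_v$ satisfies
\[
|\ip{\psi,\mu_s^n}-\psi(v)|\le C\int_s^t\cE_r(\psi)\,\dd r\;,
\]
and the same holds for $v'$. In the limit we obtain two dual heat flows which agree at time $t$ and differ at all times $s\in O_\psi$ just below $t$.
\end{proof}

\subsection{Lumpability}

\begin{proof}[Proof of Theorem~\ref{thm:tame}]
In Steps 1 and 2 we assume the inequality in (b) or in (c), together with either lumpability from the right or $(\mathrm D_+)$. We deduce (a) by applying Lemma~\ref{lem:rom} to the good intervals.

\smallskip
{\bf Step 1:} We check (B). A non-empty perfect set is uncountable, so a perfect homogeneous set has a portion $F$ on which $w_r$ and $Q_r$ are Lipschitz. In Case $\Gamma$, the function $r\mapsto f_r(\xi)$ is then Lipschitz on $F$, and ($\alpha$) and ($\beta$) of Lemma~\ref{lem:hom} hold. In Case $\cW$, Lemma~\ref{lem:cont} gives ($\alpha$) and the first part of ($\beta$). For the second part, note that $Q_r\ge(1-C_\tau|r-\tau|)Q_\tau$ off the diagonal, so that $\cW_r^2\le(1+O(|r-\tau|))\cW_\tau^2$. Condition ($\gamma$) holds by assumption.

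\smallskip
{\bf Step 2:} We check (A). By Lemma~\ref{lem:end}, the heat flow is well posed on $[a,b]$. Given $\mu\in\cP_*(\cX_b)$, let $\rho_r=\mu(z)/m_r(z)$ on each $z\in\cX_b$. Then $[\rho_rm_r]_r$ is a lift of $\mu$, and \eqref{eq:equil} gives $\liminf_{r\uparrow b}\Gamma_r(\mu,\psi)\ge\Gamma_b(\mu,\psi)$ for $\psi\in\cF_b$. By Lemma~\ref{lem:end}(ii), $[s,b]$ is good for all $s\in(a,b)$.

Now let $t\in(a,b)$, $\mu\in\cP(\cX_t)$, $\mu_r=\hat P_{t,r}\mu$ and $\psi\in\cF_a$. We have $\Gamma_t(\mu,P_{t,r}\psi)\le\Gamma_r(\mu_r,\psi)$ for $r>a$ near $a$. So it remains to show that
\begin{equation}\label{eq:spawn}
\limsup_{r\downarrow a}\Gamma_r(\mu_r,\psi)\le\Gamma_a(\mu_a,\psi)\;.
\end{equation}
For cells $z\ne z'$ of $\cX_a$, put $j_r(z,z')=\sum_{x\subset z,\,y\subset z'}\mu_r(x)Q_r(x,y)$. Superadditivity of $\Lambda$ gives
\[
\Gamma_r(\mu_r,\psi)\le\frac12\sum_{z\ne z'}|\nabla\psi(z,z')|^2\Lambda\big(j_r(z,z'),j_r(z',z)\big)\;.
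\]
Under lumpability we have $j_r(z,z')\to\mu_a(z)Q_a(z,z')$, and \eqref{eq:spawn} follows. Under $(\mathrm D_+)$, we apply Lemma~\ref{lem:BV} to \eqref{eq:density} on $[a,t]$. This gives $\mu_r=[\rho_rm_r]_r$ with $\rho_{a+}\in\cF_a$. Since $\rho_{a+}\pi_a=\lim_{r\downarrow a}[\mu_r]_a=\mu_a$, \eqref{eq:spawn} follows from \eqref{eq:equil}.

\smallskip
{\bf Step 3:} From now on assume (a). The inequalities in (b) and (c) hold by Theorem~\ref{thm:main}, so only lumpability from both sides remains to be proved. We first show that
\begin{equation}\label{eq:max}
\limsup_{r\to t}\Gamma_r(\pi_t,\psi)\le\cE_t(\psi)\qquad\text{for all }\psi\in\cF_t\;.
\end{equation}
For $r\downarrow t$ this follows from (I). For $r\uparrow t$, fix $s<t$ close to $t$. The maximum principle for \eqref{eq:density}, with $\rho_t^n=1$, gives $\hat P_{t,s}\pi_t\le e^{C(t-s)}\pi_s$. Let $s<r<t$, and let $\mu^r$ be a lift of $\pi_t$ attaining $\Gamma_r(\pi_t,\psi)$. By Proposition~\ref{prop:prop}(i), \eqref{eq:pert} and \eqref{eq:G},
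\[
\Gamma_r(\pi_t,\psi)\le e^{C(t-s)}\Gamma_r(\mu^r,P_{r,s}\psi)\le e^{C(t-s)}\Gamma_s(\hat P_{r,s}\mu^r,\psi)\;,
\]
with $C$ independent of $r$ and $s$. By Proposition~\ref{prop:prop}(iv), the upper limit as $r\uparrow t$ is at most $e^{2C(t-s)}\cE_s(\psi)$. Letting $s\uparrow t$ proves \eqref{eq:max}.

\smallskip
{\bf Step 4:} Let $z\ne z'$ be cells of $\cX_t$, let $u,v\in z$, and take $\psi=\one_{z'}$. Put $\rho_r=m_t(y)/m_r(y)$ on each cell $y\in\cX_t$. For $0<\eps<\delta/4$ and $r$ near $t$, the measure $\mu^r=[\rho_rm_r+\eps(\delta_u-\delta_v)]_r$ is a positive lift of $\pi_t$. We have $\rho_r\to1$ and $\Lambda(1+p,1+q)=1+\frac12(p+q)+O(p^2+q^2)$. Hence
\[
\Gamma_r(\mu^r,\psi)=\cE_t(\psi)+\frac\eps2\big(\Delta_r\psi(u)-\Delta_r\psi(v)\big)+O(\eps^2)+o(1)\qquad\text{as }r\to t\;,
\]
where the term $O(\eps^2)$ is uniform in $r$. We compare with \eqref{eq:max}, let $\eps\to0$, and then exchange $u$ and $v$. This shows that the oscillation of $\Delta_r\one_{z'}$ on $z$ tends to $0$. Its $m_r$-average over $z$ is $w_r(z,z')/m_r(z)$, which tends to $Q_t(z,z')$. So $\Delta_r\one_{z'}\to\Delta_t\one_{z'}$ outside $z'$. Since $\sum_{y\in\cX_t}\Delta_r\one_y=0$, the convergence holds on $z'$ too.
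\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:EK}]
Consider a family as in Section~\ref{sec:EK}, with $0=t_0<\dots<t_n=T$. Let $\mathcal Y_i$ be the vertex set on $(t_i,t_{i+1})$. Let $s_i:\mathcal Y_i\to\cX_{t_i}$ and $c_i:\mathcal Y_i\to\cX_{t_{i+1}}$ be the contraction maps, and $\pi_i^s$ and $\pi_i^c$ the limits of $\pi_t$ at the two ends. Let $V$ be the set of sequences $(x_0,\dots,x_{n-1})$ with $x_i\in\mathcal Y_i$ and $c_{i-1}(x_{i-1})=s_i(x_i)$. Every time slice is a quotient of $V$. For $t\in(t_i,t_{i+1})$ put
\[
m_t(x_0,\dots,x_{n-1})=\pi_t(x_i)\prod_{j<i}\frac{\pi_j^c(x_j)}{\pi_{t_{j+1}}(c_j(x_j))}\prod_{j>i}\frac{\pi_j^s(x_j)}{\pi_{t_j}(s_j(x_j))}\;.
\]
Since vertex weights add up under contraction, this extends to a Lipschitz curve in $\cP_*(V)$ with $[m_t]_t=\pi_t$.

Since edge weights add up too, $\cE_r(\psi)$ is continuous on $O_\psi$, and it is locally Lipschitz there away from the $t_i$. Suppose that $\psi\notin\cF_t$. On each side of $t$, either $\cE_r(\psi)=\infty$ near $t$, or $\psi$ takes different values at the ends of an exploding edge. In both cases $\cE_r(\psi)$ tends to $\infty$ and is not integrable. So the family is tame and satisfies $(\mathrm D_-)$ and $(\mathrm D_+)$.

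The dual solutions of \cite{EK} solve the classical equation between the $t_i$, and the masses of the cells of $\cX_{t_i}$ are continuous at $t_i$. They are therefore dual heat flows, and the propagators of \cite{EK} agree with ours. By Theorem~\ref{thm:tame} and Lemma~\ref{lem:duality}, each of \eqref{eq:B} and \eqref{eq:C} implies the two equivalent estimates \eqref{eq:G} and \eqref{eq:T}. For strictly positive measures the converse is part of Theorem~\ref{thm:tame}. In the form stated in \cite{EK}, which includes measures on the boundary of $\cP(\cX_t)$, it follows from \cite[Thm.~4.1]{EK} applied on compact subintervals of $(t_i,t_{i+1})$, where \eqref{eq:growth} is void.
\end{proof}

The last sentence is the only place where we use the equivalence theorem of \cite{EK}. Outside the class considered there, we do not claim \eqref{eq:C} for geodesics with endpoints on the boundary.

\section{Examples}\label{sec:ex}

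Consider the cube $\{0,1\}^N$ with the uniform measure, on which the $k$-th coordinate flips at rate $q_k$. Write $\Gamma=\sum_k\Gamma^{(k)}$ according to the direction of the edges. The curvature bound for the two-point space \cite[Prop.~2.12]{Ma} and the tensorization inequality in the proof of \cite[Thm.~6.2]{EM} give $\Gamma_2\ge\sum_k2q_k\Gamma^{(k)}$. Hence \eqref{eq:B} holds whenever $\dot q_k\le4q_k^2$ for all $k$.

Our first example lies in the class of \cite{EK} and violates both growth conditions.

\begin{example}\label{ex:two}
Take the two-point space with $q_t=\frac1{4(1-t)}$ on $[0,1)$, a single point at $t=1$, and the two-point space with $q_t=(t-1)^{-3}$ on $(1,2]$. The first piece is the extremal shrinking flow from \cite[Sec.~5]{EK}. By Corollary~\ref{cor:EK} the family is a super Ricci flow. The two expressions in \eqref{eq:growth} are $\frac14(1-t)^{-1/2}$ and $(t-1)^{-1}$, and both diverge.
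\end{example}

The number of vertices can behave very irregularly along a super Ricci flow.

\begin{example}
Let $N:[0,T]\to\{0,1,2,\dots\}$ be any lower semicontinuous function, and let $S_k=\{N<k\}$. Take $V=\{0,1\}^{\mathbb N}$, and let $\cX_t$ be the cube given by the first $N(t)$ coordinates, with rates
\[
q_k(t)=\frac{4^k}{\min\{1,\dist(t,S_k)\}}\;.
\]
For $k\le N(t)$ the rate $q_k$ is Lipschitz near $t$ and satisfies $|\dot q_k|\le q_k^2$. In particular this is a time-dependent Markov triple. By superadditivity of $\Lambda$, the uniform lift of $\mu\in\cP_*(\cX_t)$ is optimal, so for $\psi\in\cF_t$ and $r$ near $t$,
\[
\Gamma_r(\mu,\psi)=\sum_{k\le N(t)}\frac{q_k(r)}{q_k(t)}\,\Gamma_t^{(k)}(\mu,\psi)\;.
\]
Thus (I) holds. For $N(t)<k\le N(r)$ we have $q_k(r)\ge4^k/|t-r|$, so the maximum in \eqref{eq:M} is at most $2|t-r|^{1/2}$. By Theorem~\ref{thm:main} we obtain a super Ricci flow with $|\cX_t|=2^{N(t)}$. Its singular times can form any closed nowhere dense set, including one of positive measure, and $|\cX_t|$ can be unbounded.
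\end{example}

The remaining examples show that the hypotheses of our theorems are needed.

\begin{example}\label{ex:cantor}
Take a static two-point space on $[0,1)$ and a single point at $t=1$. Then (I) and (IV) hold, but the heat flow is not well posed. So the assumption of Theorem~\ref{thm:main} cannot be dropped.

Next take the two-point space on $[0,1]$ with $q_t=1+\kappa(t)$, where $\kappa$ is the Cantor function. The heat flow is well posed. Since $q$ is locally constant on an open set of full measure, \eqref{eq:B} and \eqref{eq:C} hold for a.e.~$t$. But $\up_t\Gamma_t(\mu,\psi)=\infty$ at $t=0$ for non-constant $\psi$, so this is not a super Ricci flow. Hence the finiteness requirements in (I) and (IV) cannot be replaced by continuity.
\end{example}

\begin{example}\label{ex:path}
Let $V=\{1,2,3\}$ carry the uniform measure. For $t\in(0,1]$ take the path with symmetric rates
\[
Q_t(2,3)=q_t=e^{-6\sqrt t}\;,\qquad Q_t(1,2)=M_t=t^{-1/2}q_t\;.
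\]
At $t=0$ take the partition $\{\{1,2\},\{3\}\}$, with edge weight $\frac13$. This family is tame, and its heat flow is well posed by Theorem~\ref{thm:heat}. It satisfies all hypotheses of \cite{EK}, including \eqref{eq:growth}, except that $M_t$ is integrable.

We verify \eqref{eq:B} for every $t>0$. Put $u=\psi(2)-\psi(1)$, $v=\psi(3)-\psi(2)$, $\Lambda_1=\Lambda(\mu(1),\mu(2))$ and $\Lambda_2=\Lambda(\mu(2),\mu(3))$, so that $\Gamma=M\Lambda_1u^2+q\Lambda_2v^2$. Concavity and homogeneity give $\dd\Lambda(a,b)[c,d]\ge\Lambda(c,d)$, with equality for $(c,d)=(a,b)$. Since $M\ge q$, the derivatives of $\Lambda_1$ and $\Lambda_2$ in the direction $\hat\Delta\mu$ satisfy
\[
\Lambda_1'\ge q\Lambda_2-2M\Lambda_1\;,\qquad\Lambda_2'\ge q\Lambda_1-2M\Lambda_2\;.
\]
Therefore
\begin{align*}
\Gamma_2&=\tfrac12\big(M\Lambda_1'u^2+q\Lambda_2'v^2\big)+M\Lambda_1u(2Mu-qv)+q\Lambda_2v(2qv-Mu)\\
&\ge-M\Gamma+\Lambda_1\big(2M^2u^2-Mquv+\tfrac12q^2v^2\big)+Mq\Lambda_2\big(\tfrac12u^2-uv\big)\ \ge\ -\tfrac32M\Gamma\;.
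\end{align*}
On the other hand, $\partial_t\Gamma\le(\dot q/q)\Gamma=-3t^{-1/2}\Gamma\le-3M\Gamma$. This proves \eqref{eq:B}.

The family is not lumpable at $t=0$, because $Q_t(1,3)=0$ while $Q_t(2,3)\to1$. By Theorem~\ref{thm:tame} it is not a super Ricci flow. Explicitly, take $s=0$, $\mu=\frac12(\delta_2+\delta_3)$ and $\psi=\one_{\{3\}}$. As $t\downarrow0$, the left-hand side of \eqref{eq:G} tends to $\frac12$, and the right-hand side tends to $\Lambda(\frac14,\frac12)<\frac12$.
\end{example}

\end{document}
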